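\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RCD}{\texttt{RCD}}
\newcommand{\CD}{\texttt{CD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{A short proof of the first Betti number rigidity for noncompact $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Ye proved that a noncompact $\RCD(0,N)$ space has first Betti number at most $[N]-1$, and that for integer $N$ the only extremal spaces are the flat $N$-manifolds with soul $T^{N-1}$ and the products $[0,\infty)\times T^{N-1}$. We give a short proof, whose main estimate is a telescoping sum of Bishop--Gromov ratios. It does not use the nonbranching of geodesics.
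\end{abstract}

\section{Introduction}

The $\RCD(0,N)$ condition extends to metric measure spaces the notion of a Riemannian manifold with nonnegative Ricci curvature and dimension at most $N$. For an open $n$-manifold with nonnegative Ricci curvature, the bound $b_1\leq n-1$ goes back to Cheeger--Gromoll \cite{split} and Anderson \cite{anderson}. Ye showed in \cite{Ye1} that equality forces the manifold to be flat, and then treated the nonsmooth case in \cite{Ye2}.

Our aim is a simpler proof of the latter result, which we now state. All measures have full support, $[N]$ is the integer part of $N$, and $b_1(X)$ is the rank of $H_1(X;\mathbb{Z})$.

\begin{theorem}[\cite{Ye2}]\label{rigidity}
Every noncompact $\RCD(0,N)$ space $(X,d,\m)$ with $N\geq2$ satisfies $b_1(X)\leq [N]-1$. For integer $N$, we have $b_1(X)=N-1$ exactly when, for some flat torus $T^{N-1}$, the space $X$ is a flat $N$-manifold with soul $T^{N-1}$ or the metric product $[0,\infty)\times T^{N-1}$, and $\m$ is a constant multiple of the Riemannian volume.
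\end{theorem}

Following \cite{Ye1,Ye2}, we deduce this from a count of orbit points in the universal cover.

\begin{definition}
For a group $\Gamma$ acting by isometries on a metric space and a point $x$ of that space, let
\[
\nu(R)=\#\{g\in\Gamma : d(x,gx)\leq R\}.
\]
We write $\nu(R)\asymp R^s$ if $\nu(R)/R^s$ stays between two positive constants for large $R$.
\end{definition}

If $\nu'$ is defined by another point $x'$, then $\nu'(R)\leq\nu(R+2d(x,x'))$. So the growth conditions below are independent of the point. The next statement is equivalent to Theorem 3 of \cite{Ye2}, and we prove it in full as well.

\begin{theorem}[\cite{Ye2}]\label{orbit}
Let $(X,d,\m)$ be a noncompact $\RCD(0,N)$ space with $N\geq 2$, and let $\nu$ be the counting function of the deck group of its universal cover. Suppose that
\begin{equation}\label{growth}
\limsup_{R\to\infty}\frac{\nu(R)}{R^{N-1}}>0.
\end{equation}
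Then $N$ is an integer, and there is a compact flat $(N-1)$-manifold $S$ such that $X$ is a flat $N$-manifold with soul $S$ or the metric product $[0,\infty)\times S$, with $\m$ a constant multiple of the Riemannian volume. Conversely, $\nu(R)\asymp R^{N-1}$ for these spaces.
\end{theorem}

Like Ye, we start from the proof of Theorem 4 in \cite{split}. The universal cover splits as $Y\times\R^k$ with no line in $Y$, and then a neighborhood $E$ of an orbit in $Y$ contains no midpoint of a long geodesic. The difficulty is to show that $E$ has volume growth $o(R^{N-k-1})$ when $k<N-1$.

In \cite{Ye2} this is done by cutting a neighborhood of the cut locus into annular pieces, joining each piece to the base point by geodesics, and comparing its measure with that of the resulting cone inside the unit ball. Cones from nonadjacent annuli must meet only at the vertex, and this comes from Deng's deep theorem \cite{nb} that $\RCD$ spaces are nonbranching.

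We contract whole balls instead. The contraction of $B_{j+1}$ toward its center lies in $B_j$ and misses the part of $E$ in the outer half of $B_j$. That part of $E$ is therefore paid for by the drop of the Bishop--Gromov ratio between the radii $j$ and $j+1$, and these drops have a finite sum (Lemma \ref{key}). No two families of geodesics have to be kept apart, so branching is irrelevant.

The remaining possibilities for $Y$ are then handled together, by restricting the deck group to one invariant Euclidean fiber. This removes three more ingredients of \cite{Ye2}: the theorem that bisectors have measure zero (a second use of nonbranching), the Anderson-type inequality built on it through Dirichlet domains, and the linear lower bound for volume growth. No result of \cite{Ye1,Ye2} is used, and every theorem we quote is already needed there.

\begin{remark}
Measure contraction was used by von Renesse \cite{renesse} to show that geodesics from a given point extend beyond almost every point. Cavalletti--Mondino \cite{CM} bound the measure of the set missed by a contraction in essentially nonbranching spaces. Lemma \ref{key} is a large scale form of this idea, in which the losses are summed over all radii.
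\end{remark}

\begin{remark}
More recent rigidity and splitting theorems in this direction are due to Pan--Ye \cite{PY} and Huang--Huang \cite{HH} for manifolds, and to Cucinotta--Magnabosco--Semola \cite{CMS} for noncollapsed $\RCD(0,n)$ spaces whose fundamental group contains $\mathbb{Z}^{n-2}$. They reach situations outside Theorem \ref{rigidity}, by an analysis of asymptotic cones that is not needed here.
\end{remark}

\section{Preliminaries}

We collect the known facts on which the proof rests. Balls $B_r(p)$ are closed, geodesics are minimizing, and a line is an isometric copy of $\R$. An $\RCD(0,n)$ space is a $\CD(0,n)$ space. Such a space is proper and geodesic, and its balls have finite positive measure.

\paragraph{1} Let $(Y,d,\m)$ be a $\CD(0,n)$ space with $n\geq1$. For $p\in Y$, $A\subset Y$ and $0<t<1$, let $Z_t(p,A)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to Y$ runs over the constant speed geodesics from $p$ to points of $A$. If $A$ is $\sigma$-compact, then so is $Z_t(p,A)$, and
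\begin{equation}\label{BM}
\m(Z_t(p,A))\geq t^n\,\m(A).
\end{equation}
For compact $A$ this is the Brunn--Minkowski inequality (\cite{sturm}, Proposition 2.1) for $B_\delta(p)$ and $A$, in the limit $\delta\to0$. The general case follows by taking increasing unions.

\paragraph{2} (Mondino--Wei \cite{uni1}, Wang \cite{uni2}) An $\RCD(0,N)$ space $X$ with $N>1$ has a simply connected cover $(\tilde X,\tilde d,\tilde\m)$ which is again $\RCD(0,N)$. The deck group $\Gamma\cong\pi_1(X)$ acts freely and properly discontinuously by measure preserving isometries. We have $X=\tilde X/\Gamma$ as metric spaces, and the projection locally preserves the measure.

\paragraph{3} (Gigli \cite{gigli}) An $\RCD(0,n)$ space containing a line is a metric measure product $X'\times\R$, where $X'$ is $\RCD(0,n-1)$ if $n\geq2$ and is a point if $1\leq n<2$.

\paragraph{4} (Kitabeppu--Lakzian \cite{low}, Corollary 1.2) An $\RCD(0,1)$ space is isometric to a point, a compact interval, $[0,\infty)$, $\R$ or a circle.

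\paragraph{5} Let $F=\R^k/\Gamma$ be a complete flat manifold. By \cite{soul} it has a soul $S$, a closed totally geodesic submanifold whose inclusion is a homotopy equivalence. Here $S=F$ if $F$ is compact, and $\dim S<k$ otherwise. The preimage of $S$ in $\R^k$ is connected, complete and totally geodesic, so it is an affine subspace. An orbit in this subspace is a separated net of it, whence
\begin{equation}\label{flat}
\nu(R)\asymp R^{\dim S}.
\end{equation}

\paragraph{6} (Bochner, see \cite{petersen}) A compact flat manifold $S$ satisfies $b_1(S)\leq\dim S$, with equality only for a flat torus.

\section{Proofs}

We begin with the measure estimate, then prove Theorem \ref{orbit}, and finally deduce Theorem \ref{rigidity}.

\begin{lemma}\label{key}
Let $(Y,d,\m)$ be a $\CD(0,n)$ space with $n>1$, and let $p\in Y$. Let $E\subset Y$ be a Borel set which, for some $h>0$, contains no midpoint of a geodesic of length $h$. Then
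\[
\m(E\cap B_R(p))=o(R^{n-1})\quad\text{as }R\to\infty .
\]
\end{lemma}

\begin{proof}
Rescale so that $h=1$. Write $\rho=d(p,\cdot)$ and $B_r=B_r(p)$. For an integer $j\geq1$ let
\[
Z^j=Z_{j/(j+1)}(p,B_{j+1}),\qquad E_j=E\cap\{j/2\leq\rho\leq j\}.
\]
Both sets lie in $B_j$. A point $z\in Z^j$ cuts a geodesic into pieces of lengths $\rho(z)$ and $\rho(z)/j$. If $\rho(z)\geq j/2$, both lengths are at least $1/2$, so $z\notin E$. Thus $Z^j\cap E_j=\emptyset$, and (\ref{BM}) gives
\begin{equation}\label{drop}
\frac{\m(E_j)}{j^n}\leq\frac{\m(B_j)-\m(Z^j)}{j^n}\leq\frac{\m(B_j)}{j^n}-\frac{\m(B_{j+1})}{(j+1)^n}.
\end{equation}
A point of $E$ with $\rho\geq1$ belongs to $E_j$ for every integer $j\in[\rho,2\rho]$. There are at least $[\rho]\geq\rho/2$ such $j$, and each has $j^{-n}\geq(2\rho)^{-n}$. Summing (\ref{drop}) therefore yields
\[
2^{-n-1}\int_{E\cap\{\rho\geq1\}}\rho^{1-n}\,d\m\leq\sum_{j\geq1}\frac{\m(E_j)}{j^n}\leq\m(B_1).
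\]
So $\max(1,\rho)^{1-n}$ is integrable on $E$. It dominates the functions $R^{1-n}\mathbf{1}_{B_R}$ for $R\geq1$, and these tend to $0$ as $R\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{remark}
Only (\ref{BM}) and geodesics issuing from $p$ were used. Hence the same argument proves the cut locus estimate in Lemma 1 (2) of \cite{Ye2} without its nonbranching hypothesis.
\end{remark}

\begin{proof}[Proof of Theorem \ref{orbit}]
The converse statement follows from (\ref{flat}), applied to $X$ in the first case and to $\{0\}\times S$ in the second. So assume (\ref{growth}).

Splitting off lines as long as possible, we write
\[
(\tilde X,\tilde\m)=(Y\times\R^k,\ \m_Y\times\mathcal{L}^k),\qquad 0\leq k\leq N,
\]
where $Y$ is simply connected and contains no line. It is $\RCD(0,N-k)$ if $k\leq N-1$, and a point otherwise. A line in $\tilde X$ projects to a constant speed geodesic of $Y$ defined on all of $\R$, and the speed must be zero. Hence two points lie on a common line if and only if they lie in the same fiber $\{y\}\times\R^k$, provided they are distinct. So each $g\in\Gamma$ permutes the fibers. The distance between two fibers is the distance in $Y$, so $g$ induces an isometry $\bar g$ of $Y$.

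\medskip
\emph{Step 1: $k\geq N-1$.} Suppose that $n=N-k>1$. Take $x=(p,0)\in\tilde X$ as base point, and choose $\epsilon>0$ so that the balls $B_\epsilon(gx)$, $g\in\Gamma$, are pairwise disjoint. Let
\[
E=\bigcup_{g\in\Gamma}\bar g\,B_\epsilon(p)\subset Y,
\]
a Borel set since $\Gamma$ is countable. If there were unit speed geodesics $\gamma_i:[-i,i]\to Y$ with $\gamma_i(0)\in\bar g_iB_\epsilon(p)$ for all $i\in\mathbb{N}$, then by Arzel\`a--Ascoli a subsequence of $\bar g_i^{-1}\circ\gamma_i$ would converge to a line in $Y$. So $E$ satisfies the hypothesis of Lemma \ref{key}.

The balls $B_\epsilon(gx)$ with $\tilde d(x,gx)\leq R$ have equal measure and are contained in $(E\cap B_{R+\epsilon}(p))\times B_{R+\epsilon}(0)$. Therefore
\[
\nu(R)\,\tilde\m(B_\epsilon(x))\leq\m_Y(E\cap B_{R+\epsilon}(p))\,\mathcal{L}^k(B_{R+\epsilon}(0))=o(R^{n-1+k})=o(R^{N-1}),
\]
contrary to (\ref{growth}).

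\medskip
\emph{Step 2: the two models.} By Step 1, either $Y$ is a point, or $k=N-1$ and $Y$ is $\RCD(0,1)$. As $Y$ is neither a line nor a circle, it is a point, a compact interval or $[0,\infty)$. In each case some point $o\in Y$ is fixed by all isometries of $Y$. Then $\Gamma$ preserves the fiber over $o$, and
\[
F=(\{o\}\times\R^k)/\Gamma
\]
is a complete flat manifold. Let $S$ be a soul of $F$. Comparing (\ref{growth}) with (\ref{flat}), we get
\begin{equation}\label{chain}
N-1\leq\dim S\leq k\leq N .
\end{equation}

If $F$ is noncompact, then $\dim S\leq k-1$, so (\ref{chain}) forces $k=N$ and $\dim S=N-1$. Thus $Y$ is a point, $X=F$, and $\m$ is a multiple of the volume. This is the first model.

If $F$ is compact, then $Y$ is unbounded, because $X$ is unbounded and lies within distance $\operatorname{diam}Y$ of $F$. Hence $Y=[0,\infty)$, $o=0$, $k=N-1$ and $S=F$. Every $\bar g$ is the identity, so $g(y,v)=(y,w)$ and $g(0,v)=(0,w')$ for some $w,w'$. These two points are at distance $y$, so $w=w'$. Thus $\Gamma$ acts on the Euclidean factor only, and $X=[0,\infty)\times S$.

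It remains to identify $\m_Y$ in this case (compare Remark 3 of \cite{Ye2}). Let $0<a<b$ and $t=a/b$. Then $[0,b)$ is the disjoint union of
\[
[0,a)=Z_t(0,[0,b))\quad\text{and}\quad[a,b)=Z_{1-t}(b,[0,b)).
\]
By (\ref{BM}) with $n=1$, these sets carry at least the fractions $t$ and $1-t$ of the measure of $[0,b)$, hence exactly these fractions. So $\m_Y([0,a))/a$ is independent of $a$, and $\m_Y$ is a multiple of $\mathcal{L}^1$. This is the second model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that $b_1(X)\geq N-1$, the value $\infty$ being allowed, and let $b=\lceil N-1\rceil$. We count words as in Milnor \cite{milnor}. Since $H_1(X;\mathbb{Z})$ is the abelianization of $\Gamma$, there are $g_1,\dots,g_b\in\Gamma$ with linearly independent homology classes. Fix $x\in\tilde X$ and let $C=\sum_i\tilde d(x,g_ix)$. For each positive integer $l$, the elements
\[
g_1^{l_1}\cdots g_b^{l_b},\qquad 1\leq l_1,\dots,l_b\leq l,
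\]
are distinct and move $x$ by at most $Cl$. So $\nu(Cl)\geq l^b\geq l^{N-1}$, and (\ref{growth}) holds.

By Theorem \ref{orbit}, $N$ is an integer and $(X,d,\m)$ is one of the two models. Both are homotopy equivalent to the compact flat $(N-1)$-manifold $S$. Bochner's theorem now shows that $b_1(X)=b_1(S)=N-1$ and that $S$ is a flat torus.

In every other case $b_1(X)<N-1$, and so $b_1(X)\leq[N]-1$. This proves the bound for all $N\geq2$, and shows that for integer $N$ only the listed spaces can attain it. They do attain it, being homotopy equivalent to $T^{N-1}$.
\end{proof}

\end{document}
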